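\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theoremnonum}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{propn}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}

\newcommand{\K}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\gHat}{\hat{\g}}
\newcommand{\hHat}{\hat{\h}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ind}{\mathcal{C}}
\newcommand{\IndHat}{\hat{\mathcal{C}}}
\newcommand{\Ptns}{\mathcal{P}}
\newcommand{\UEA}[1]{\mathrm{U}(#1)}
\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\x}[1]{\mathrm{x}(#1)}
\newcommand{\y}[1]{\mathrm{y}(#1)}

\title{Reducibility of Verma Modules for Truncated Current Lie Algebras: a Proof by Contraction}
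\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gHat=\g\otimes\K[t]/(t^{N+1})$, where $N\geqslant1$ and $\g$ is a Lie algebra in characteristic zero with a non-degenerately paired triangular decomposition. Wilson determined which Verma modules for $\gHat$ are reducible, and in which weights their maximal submodules are non-zero. We give a short proof of his theorem in its full generality. A contraction of $\gHat$ to an algebra of Heisenberg type exhibits a diagonal matrix as a limit of conjugates of the Shapovalov matrix, so the two have the same determinant.
\end{abstract}

\section{Overview}

Fix a field $\K$ of characteristic zero and an integer $N\geqslant1$. Every Lie algebra $\g$ over $\K$ gives rise to a \emph{truncated current Lie algebra}
\[
\gHat=\g\otimes_\K\K[t]/(t^{N+1}),\qquad [x\otimes t^i,\,y\otimes t^j]=[x,y]\otimes t^{i+j}.
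\]
If $\g=\g_-\oplus\h\oplus\g_+$ is a triangular decomposition, then $\gHat=\gHat_-\oplus\hHat\oplus\gHat_+$, and each $\Lambda\in\hHat^*$ is the highest weight of a Verma module $\M(\Lambda)$. Suppose that, for every positive root $\alpha$, the bracket $\g^\alpha\times\g^{-\alpha}\to\h$ is a non-degenerate bilinear form times a non-zero element $\hh(\alpha)\in\h$. Our aim is a short proof of the following result of Wilson \cite{Wilson}.

\begin{theoremnonum}
The $\gHat$-module $\M(\Lambda)$ is reducible exactly when there is a positive root $\alpha$ of $\g$ with
\[
\Lambda\bigl(\hh(\alpha)\otimes t^N\bigr)=0.
\]
\end{theoremnonum}

We prove the finer form \cite[Theorem 7.1]{Wilson}, which treats each weight separately (Theorem \ref{Main}). The proof consists of one rescaling. Multiply a root vector of degree $d$ in $t$ by $s^{N-2d}$, and an element of $\hHat$ of degree $d$ by $s^{2N-2d}$. This \emph{conjugates} the Shapovalov matrix. The rescaled bracket and highest weight are polynomial in $s$, and at $s=0$ the Verma module becomes a Fock space, whose Shapovalov matrix is diagonal. Both directions of the criterion are read off from that diagonal. The only result quoted in the proof is the Poincar\'e--Birkhoff--Witt (PBW) theorem.

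Wilson's proof uses Shapovalov's lemma on degrees and leading terms \cite{Shapovalov}, a factorization of the form according to degree in $t$, and a three-level lexicographic order on arrays of multiplicities. Vanishing lemmas make the form block triangular for that order, and the blocks are then identified with symmetric tensor powers. None of these steps is needed here. We do keep his device of matching degree $d$ with degree $N-d$, and our determinant formula is equivalent to his.

Contractions of Lie algebras go back to \.In\"on\"u and Wigner \cite{IW}. Degenerating to a Heisenberg algebra is a known way of finding the \emph{leading term} of a Shapovalov determinant; see Etingof's lectures \cite{Etingof}, and compare Gorelik \cite{Gorelik}. What we add is to compose that degeneration with the automorphism $t\mapsto s^{-2}t$ of $\gHat$. The determinant is then constant along the family, and the degeneration computes all of it.

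For reductive $\g$, Wilson's theorem is an input to the study of category $\mathcal O$ by Chaffe and Topley \cite{CT}. Criteria for wider classes of induced modules have been given by Calaque, Felder, Rembado and Wentworth \cite{CFRW}, by Chen, Huang and Zhou \cite{CHZ}, and by Ding, Guo, Wang and Yao \cite{DGWY}. In \cite{CHZ} a sufficient condition for irreducibility is proved first, and is followed by an analysis of leading terms of determinants. In \cite{DGWY} an analysis of singular vectors is combined with a separate reducibility argument for nilpotent superalgebras. These works take $\g$ to be finite-dimensional, whereas Wilson's theorem also covers the symmetrizable Kac--Moody, Virasoro and Heisenberg algebras.

\section{Triangular Decompositions and Pairings}\label{Setting}

Throughout, $\g$ is a Lie algebra with abelian subalgebras $\h_0\subset\h$ and a \emph{triangular decomposition}
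\[
\g=\g_-\oplus\h\oplus\g_+,\qquad \g_\pm=\bigoplus_{\alpha\in\Delta_+}\g^{\pm\alpha},\qquad 0<\dim\g^\alpha=\dim\g^{-\alpha}<\infty .
\]
Here $\Delta_+\subset\h_0^*\setminus\{0\}$, and $\g^{\pm\alpha}$ is the weight space of weight $\pm\alpha$ for the adjoint action of $\h_0$. The additive monoid $\Q_+$ generated by $\Delta_+$ is assumed to have a finite, linearly independent set of generators. Thus $\g$ is graded by the group $\Q=\mathbb Z\Delta_+$, with $\g^0=\h$. The definition in \cite{Wilson} also includes an anti-involution; we need only its consequence $\dim\g^\alpha=\dim\g^{-\alpha}$.

A \emph{non-degenerate pairing} consists of a non-zero $\hh(\alpha)\in\h$ and a non-degenerate bilinear form $(\cdot\,|\,\cdot)_\alpha$ on $\g^\alpha\times\g^{-\alpha}$, for each $\alpha\in\Delta_+$, such that
\[
[x,y]=(x\,|\,y)_\alpha\,\hh(\alpha),\qquad x\in\g^\alpha,\ y\in\g^{-\alpha}.
\]
Except in Subsection \ref{NoPairing}, we assume that one is given.

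\begin{example}\label{Examples}
For a symmetrizable Kac--Moody algebra, take the standard invariant form, and let $\hh(\alpha)\in\h$ be the element representing $\alpha$ \cite[Theorem 2.2]{Kac}. The Virasoro algebra and the extended Heisenberg algebra have one-dimensional root spaces and positive roots $m\delta$, $m\geqslant1$. For these one may take, respectively,
\[
\hh(m\delta)=[\mathrm L_m,\mathrm L_{-m}]=2m\mathrm L_0+\tfrac{m^3-m}{12}\,\mathrm c,
\qquad
\hh(m\delta)=[\mathrm a_m,\mathrm a_{-m}]=m\hbar .
\]
\end{example}

\section{Verma Modules and the Shapovalov Form}\label{HW}

This section fixes notation and recalls the standard link between submodules and the Shapovalov determinant. A hat on a subspace of $\g$ denotes its tensor product with $\K[t]/(t^{N+1})$. Fix $\Lambda\in\hHat^*$, extend it by zero on $\gHat_+$, and write $\Lambda_N(h)=\Lambda(h\otimes t^N)$ for $h\in\h$.

\subsection{Verma modules}

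The \emph{Verma module} is
\[
\M(\Lambda)=\UEA{\gHat}\otimes_{\UEA{\hHat\oplus\gHat_+}}\K v,
\]
where $\hHat\oplus\gHat_+$ acts on $v$ by $\Lambda$. It is graded by $-\Q_+$, and its component of degree $-\chi$ is the $\h_0$-weight space of weight $\Lambda|_{\h_0}-\chi$. In particular, all submodules are graded. A weight vector is called \emph{primitive} if it generates a proper submodule, so reducibility amounts to the existence of a non-zero primitive vector. For $u\in\M(\Lambda)$, let $\varepsilon(u)$ be the coefficient of $v$ in $u$ with respect to the decomposition $\M(\Lambda)=\K v\oplus\gHat_-\M(\Lambda)$.

\subsection{Partitions and the Shapovalov matrix}

Choose bases of $\g^\alpha$ and $\g^{-\alpha}$ that are dual under $(\cdot\,|\,\cdot)_\alpha$, for every $\alpha\in\Delta_+$. Together they form bases $(x_\tau)_{\tau\in\Ind}$ of $\g_+$ and $(y_\tau)_{\tau\in\Ind}$ of $\g_-$. Write $\alpha_\tau$ for the root of $x_\tau$, and put $c_\tau=\Lambda_N(\hh(\alpha_\tau))$. Then
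\begin{equation}\label{Dual}
\Lambda_N\bigl([x_\tau,y_{\tau'}]\bigr)=\delta_{\tau,\tau'}\,c_\tau\qquad\text{whenever }\alpha_\tau=\alpha_{\tau'}.
\end{equation}
Let $\IndHat=\Ind\times\{0,\dots,N\}$, with any linear order. For $\gamma=(\tau,d)\in\IndHat$, set $\alpha_\gamma=\alpha_\tau$, $c_\gamma=c_\tau$, and
\[
\x\gamma=x_\tau\otimes t^d,\qquad \y\gamma=y_\tau\otimes t^{N-d},\qquad w(\gamma)=N-2d .
\]
A \emph{partition} of $\chi\in\Q_+$ is a finitely supported family $\lambda=(\lambda_\gamma)_{\gamma\in\IndHat}$ of non-negative integers with $\sum_\gamma\lambda_\gamma\alpha_\gamma=\chi$. The partitions of $\chi$ form a finite non-empty set $\Ptns_\chi$. Taking products in the chosen order, put
\[
\x\lambda=\prod_\gamma\x\gamma^{\lambda_\gamma},\qquad
\y\lambda=\prod_\gamma\y\gamma^{\lambda_\gamma},\qquad
w(\lambda)=\sum_\gamma\lambda_\gamma w(\gamma).
\]
The \emph{Shapovalov matrix} at $\chi$ is
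\begin{equation}\label{Shap}
\F_\chi=\Bigl(\varepsilon\bigl(\x\lambda\,\y\mu\,v\bigr)\Bigr)_{\lambda,\mu\in\Ptns_\chi}.
\end{equation}

\begin{lemma}\label{Radical}
The module $\M(\Lambda)$ has a non-zero primitive vector of weight $\Lambda|_{\h_0}-\chi$ if and only if $\det\F_\chi=0$.
\end{lemma}

\begin{proof}
By PBW, a vector of this weight has a unique expression $u=\sum_{\mu\in\Ptns_\chi}u_\mu\,\y\mu v$. The submodule $\UEA\gHat u$ is graded, so it is proper exactly when $\varepsilon$ vanishes on it. Now $\UEA\gHat=\UEA{\gHat_-}\UEA\hHat\UEA{\gHat_+}$, while $\varepsilon$ kills $\gHat_-\M(\Lambda)$ and satisfies $\varepsilon\circ h=\Lambda(h)\varepsilon$ for $h\in\hHat$. Hence $u$ is primitive exactly when $\varepsilon(\x\lambda u)=0$ for all partitions $\lambda$. By the grading, only $\lambda\in\Ptns_\chi$ impose a condition, and these conditions say that $(u_\mu)$ lies in the kernel of $\F_\chi$.
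\end{proof}

\section{Contraction of the Shapovalov Form}\label{Contraction}

\subsection{A family of Lie algebras}

For non-zero $s\in\K$, define a linear automorphism $\phi_s$ of $\gHat$ by
\[
\phi_s(z\otimes t^d)=
\begin{cases}
s^{N-2d}\,z\otimes t^d, & z\in\g_-\oplus\g_+,\\
s^{2N-2d}\,z\otimes t^d, & z\in\h.
\end{cases}
\]
Pull back the bracket and the highest weight:
\[
[a,b]_s=\phi_s^{-1}[\phi_sa,\phi_sb],\qquad \Lambda^{(s)}=\Lambda\circ\phi_s .
\]
Degrees in $t$ add under the bracket, so the factors $s^{-2d}$ cancel in $[a,b]_s$. Thus, for $a\in\gHat^\alpha$ and $b\in\gHat^\beta$,
\begin{equation}\label{Bracket}
[a,b]_s=
\begin{cases}
[a,b], & \text{if }\alpha+\beta=0,\\
s^{N}[a,b], & \text{if }\alpha,\ \beta,\ \alpha+\beta\text{ are all non-zero},\\
s^{2N}[a,b], & \text{if exactly one of }\alpha,\ \beta\text{ is zero},
\end{cases}
\end{equation}
and, for $h\in\h$ and $0\leqslant d\leqslant N$,
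\begin{equation}\label{Weight}
\Lambda^{(s)}(h\otimes t^d)=s^{2(N-d)}\,\Lambda(h\otimes t^d).
\end{equation}
These expressions are polynomial in $s$, and we use them to define $[\cdot,\cdot]_0$ and $\Lambda^{(0)}$. Since $N\geqslant1$, only the first case of \eqref{Bracket} survives at $s=0$. So $\hHat$ is central for $[\cdot,\cdot]_0$ and contains all brackets, and the Jacobi identity holds trivially.

For every $s\in\K$ we now have a $\Q$-graded Lie algebra $\gHat(s)=(\gHat,[\cdot,\cdot]_s)$, with subalgebras $\gHat_\pm$ and abelian degree-zero part $\hHat$. Let $\M_s$ be the $\gHat(s)$-module induced from the character $\Lambda^{(s)}$ of $\hHat\oplus\gHat_+$, which vanishes on $\gHat_+$. By PBW, $\M_s=\K v\oplus\gHat_-\M_s$. This defines $\varepsilon$ on $\M_s$, and formula \eqref{Shap}, evaluated in $\M_s$, defines a matrix $\F_\chi(s)$.

\begin{lemma}\label{Polynomial}
The entries of $\F_\chi(s)$ are polynomial functions of $s\in\K$.
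\end{lemma}

\begin{proof}
For $a_1,\dots,a_n\in\gHat$, let $E_s(a_1,\dots,a_n)=\varepsilon(a_1\cdots a_nv)$, computed in $\M_s$. This is multilinear in the $a_i$, and equals $1$ when $n=0$. If $a_n\in\hHat\oplus\gHat_+$, then
\[
E_s(a_1,\dots,a_n)=\Lambda^{(s)}(a_n)\,E_s(a_1,\dots,a_{n-1}).
\]
If $a_n\in\gHat_-$, then moving $a_n$ to the far left gives
\[
E_s(a_1,\dots,a_n)=\sum_{i<n}E_s(a_1,\dots,[a_i,a_n]_s,\dots,a_{n-1}).
\]
By \eqref{Bracket}, \eqref{Weight} and induction on $n$, each $E_s(a_1,\dots,a_n)$ is polynomial in $s$.
\end{proof}

\subsection{The Shapovalov determinant}

\begin{theorem}\label{Determinant}
For every $\chi\in\Q_+$,
\[
\det\F_\chi=\prod_{\lambda\in\Ptns_\chi}\ \prod_{\gamma\in\IndHat}\lambda_\gamma!\;c_\gamma^{\lambda_\gamma},
\]
where a factor with $\lambda_\gamma=0$ is read as $1$.
\end{theorem}

\begin{proof}
Let $s\neq0$. By construction, $\phi_s:\gHat(s)\to\gHat$ is an isomorphism of graded Lie algebras under which $\Lambda^{(s)}$ corresponds to $\Lambda$. It therefore identifies $\M_s$ with $\M(\Lambda)$, preserving $v$ and $\varepsilon$. It multiplies $\x\gamma$ by $s^{w(\gamma)}$ and $\y\gamma$ by $s^{-w(\gamma)}$, whence
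\begin{equation}\label{Conjugate}
\F_\chi(s)=D_s\,\F_\chi\,D_s^{-1},\qquad D_s=\operatorname{diag}\bigl(s^{w(\lambda)}\bigr)_{\lambda\in\Ptns_\chi}.
\end{equation}
So $\det\F_\chi(s)=\det\F_\chi$ for all $s\ne0$. As $\K$ is infinite, Lemma \ref{Polynomial} extends this equality to $s=0$.

It remains to find $\F_\chi(0)$. The subalgebra $\gHat_-$ of $\gHat(0)$ is abelian, so $\M_0$ is the polynomial ring in the variables $\y\gamma$, with $v=1$ and with $\varepsilon$ the constant term. For $\gamma=(\tau,d)$ and $\gamma'=(\tau',d')$, the element $[\x\gamma,\y{\gamma'}]_0\in\hHat$ is central, and so acts on $\M_0$ by its value under $\Lambda^{(0)}$. This element is zero unless $\alpha_\tau=\alpha_{\tau'}$, in which case it is $[x_\tau,y_{\tau'}]\otimes t^{N+d-d'}$. By \eqref{Weight}, $\Lambda^{(0)}$ agrees with $\Lambda$ in degree $N$ and vanishes in all other degrees. Hence \eqref{Dual} gives
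\[
\Lambda^{(0)}\bigl([\x\gamma,\y{\gamma'}]_0\bigr)=\delta_{\gamma,\gamma'}\,c_\gamma .
\]
Since $\x\gamma$ also kills $1$, it acts on $\M_0$ as $c_\gamma\,\partial/\partial\y\gamma$. Therefore $\F_\chi(0)$ is diagonal, with $(\lambda,\lambda)$ entry $\prod_\gamma\lambda_\gamma!\,c_\gamma^{\lambda_\gamma}$.
\end{proof}

\begin{example}
Take $\g=\mathrm{sl}(2)$, with standard basis $e,h,f$ and positive root $\alpha$, and let $N=1$, $\chi=2\alpha$. Write $\bar z=z\otimes t$, $a=\Lambda(h)$ and $c=\Lambda(\bar h)$. The monomials $\x\lambda$ are $e^2$, $e\bar e$, $\bar e^2$, the corresponding $\y\lambda$ are $\bar f^2$, $\bar ff$, $f^2$, and $w(\lambda)=2,0,-2$. One finds
\[
\F_\chi(s)=
\begin{pmatrix}
2c^2 & 2c(a-1)\,s^2 & 2a(a-1)\,s^4\\
0 & c^2 & 2c(a-1)\,s^2\\
0 & 0 & 2c^2
\end{pmatrix}.
\]
This is the Shapovalov matrix at $s=1$, and the diagonal matrix of the proof at $s=0$.
\end{example}

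\section{Reducibility of Verma Modules}

\begin{theorem}[Wilson]\label{Main}
Let $\g$ have a triangular decomposition and a non-degenerate pairing, and let $\Lambda\in\hHat^*$.
\begin{enumerate}
\item For $\chi\in\Q_+$, there is a non-zero primitive vector of weight $\Lambda|_{\h_0}-\chi$ in $\M(\Lambda)$ if and only if some $\alpha\in\Delta_+$ satisfies both $\chi-\alpha\in\Q_+$ and $\Lambda_N(\hh(\alpha))=0$.
\item The module $\M(\Lambda)$ is reducible if and only if some $\alpha\in\Delta_+$ satisfies $\Lambda_N(\hh(\alpha))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The factorials in Theorem \ref{Determinant} are non-zero in $\K$. So $\det\F_\chi=0$ exactly when $\Lambda_N(\hh(\alpha))=0$ for a root $\alpha$ occurring in some partition of $\chi$. Because $\Delta_+$ generates $\Q_+$, the roots that occur are those with $\chi-\alpha\in\Q_+$. Lemma \ref{Radical} now gives part 1. Part 2 follows by letting $\chi$ range over $\Q_+$, which contains every $\alpha\in\Delta_+$.
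\end{proof}

Part 2 may equally be stated for all roots, as in \cite{Wilson}, since $\alpha$ and $-\alpha$ determine the same line $[\g^\alpha,\g^{-\alpha}]=\K\hh(\alpha)$.

\subsection{Kac--Moody, Virasoro and Heisenberg algebras}

Substituting the elements $\hh(\alpha)$ of Example \ref{Examples} recovers Wilson's explicit criteria.

\begin{corollary}
Reducibility of $\M(\Lambda)$ is equivalent to the following condition:
\begin{enumerate}
\item $(\Lambda_N\,|\,\alpha)=0$ for some root $\alpha$, if $\g$ is a symmetrizable Kac--Moody algebra (in particular, one of finite or affine type);
\item $24\,\Lambda_N(\mathrm L_0)+(m^2-1)\,\Lambda_N(\mathrm c)=0$ for some integer $m\geqslant1$, if $\g$ is the Virasoro algebra;
\item $\Lambda_N(\hbar)=0$, if $\g$ is the extended Heisenberg algebra.
\end{enumerate}
\end{corollary}

\subsection{Lie algebras without a non-degenerate pairing}\label{NoPairing}

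The same proof applies to every triangular decomposition in the sense of Section \ref{Setting}, for instance that of a non-symmetrizable Kac--Moody algebra.

\begin{propn}
Theorem \ref{Main} remains true without a non-degenerate pairing, if the condition $\Lambda_N(\hh(\alpha))=0$ is replaced by the degeneracy of the bilinear form
\[
B_\alpha:\g^\alpha\times\g^{-\alpha}\to\K,\qquad B_\alpha(x,y)=\Lambda_N([x,y]).
\]
\end{propn}

\begin{proof}
By row and column operations, choose bases of $\g^\alpha$ and $\g^{-\alpha}$ in which the square matrix of $B_\alpha$ is diagonal, and let the $c_\tau$ be its diagonal entries. Then \eqref{Dual} holds, and this is the only property of the bases of root vectors used in Sections \ref{HW} and \ref{Contraction}. Finally, $B_\alpha$ is degenerate exactly when $c_\tau=0$ for some $\tau$ with $\alpha_\tau=\alpha$, and such a $\tau$ occurs in a partition of $\chi$ exactly when $\chi-\alpha\in\Q_+$.
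\end{proof}

\begin{thebibliography}{99}

\bibitem{CFRW}
D.~Calaque, G.~Felder, G.~Rembado and R.~Wentworth.
Wild orbits and generalised singularity modules: stratifications and quantisation.
arXiv:2402.03278.

\bibitem{CT}
M.~Chaffe and L.~Topley.
Category $\mathcal O$ for truncated current Lie algebras.
\emph{Canad. J. Math.}, 2023, doi:10.4153/S0008414X23000664. arXiv:2304.09561.

\bibitem{CHZ}
F.~Chen, X.~Huang and R.~Zhou.
Parabolic induction for Takiff algebras and character formulas in Chari's category $\widetilde{\mathcal O}$.
arXiv:2610.02787.

\bibitem{DGWY}
L.~Ding, X.~Guo, Y.~Wang and J.~Yao.
Smooth modules for affine Lie superalgebras II.
arXiv:2612.40626.

\bibitem{Etingof}
P.~Etingof.
\emph{Infinite-dimensional Lie algebras}.
MIT course 18.747, 2012; notes by D.~Grinberg.

\bibitem{Gorelik}
M.~Gorelik.
Shapovalov determinants of $Q$-type Lie superalgebras.
arXiv:math/0511623.

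\bibitem{IW}
E.~\.In\"on\"u and E.~P.~Wigner.
On the contraction of groups and their representations.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 39:510--524, 1953.

\bibitem{Kac}
V.~G.~Kac.
\emph{Infinite-dimensional Lie algebras}.
Cambridge University Press, third edition, 1990.

\bibitem{Shapovalov}
N.~N.~Shapovalov.
On a bilinear form on the universal enveloping algebra of a complex semisimple Lie algebra.
\emph{Funct. Anal. Appl.}, 6:307--312, 1972.

\bibitem{Wilson}
B.~J.~Wilson.
Highest-weight theory for truncated current Lie algebras.
\emph{J. Algebra}, 336:1--27, 2011. arXiv:0705.1203.

\end{thebibliography}
\end{document}
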